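\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{%
 {\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}%
 \selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}

\newtheorem*{theorem}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[The Cassels-Tate dual exact sequence]{A short proof of the
generalized Cassels-Tate dual exact sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Cassels-Tate dual exact sequence for
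abelian varieties over global fields, in the general form due to
Gonz\'alez-Avil\'es and Tan. The injectivity of the Selmer group into
the product of the local groups is obtained from a congruence modulo
$\ell^{2n}$, with no appeal to the cohomology of $\ell$-adic Lie groups.
One argument covers all primes $\ell$, including the characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety over a global field $K$, with dual $A^{t}$,
and fix an integer $m\geq 1$, possibly divisible by the characteristic
of $K$. The $m$-primary part of the Tate-Shafarevich group is defined by
the exact sequence
\begin{equation}\label{eq:sha}
0\to\Sha(A)(m)\to H^{1}(K,A)(m)\to
\bigoplus_{\text{all $v$}}H^{1}(K_{v},A)(m).
\end{equation}
By local duality, the dual of the last group is the product of the
$m$-adic completions $H^{0}(K_{v},A^{t})^{\wedge}$. The problem is to
find the annihilator of the global classes in this product. Put
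$$
\Sel(A^{t})_{m^{n}}=\Ker\Big[H^{1}(K,A^{t}_{m^{n}})\to
\prod_{\text{all $v$}}H^{1}(K_{v},A^{t})\Big]
$$
and $T_{m}\Sel(A^{t})=\varprojlim_{n}\Sel(A^{t})_{m^{n}}$. Extending work
of Cassels \cite{Ca} and Tate \cite{Ta}, Gonz\'alez-Avil\'es and Tan
\cite{GT1} gave the following answer, in which $\Sha(A)$ need not be
finite.\footnote{Here $K_{v}$ is the completion of $K$ at $v$. The form
with henselizations, which is the one displayed in \cite{GT1}, is
deduced in Remark \ref{rem:hens}.}

\begin{theorem}
For every $m\geq 1$, localization and local duality give an exact
sequence of compact groups
$$
0\leftarrow\Sha(A)(m)^{*}\leftarrow H^{1}(K,A)(m)^{*}
\xleftarrow{\beta}\prod_{{\rm all}\ v}H^{0}(K_{v},A^{t})^{\wedge}
\xleftarrow{\alpha}T_{m}\Sel(A^{t})\leftarrow 0.
$$
\end{theorem}

The purpose of this paper is to simplify the proof. Two assertions need
an argument: that $\alpha$ is injective, and that its image is the
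kernel of $\beta$.

The main simplification concerns the first. In \cite{GT1} it is quoted
from the proof of \cite[Corollary I.6.23(b)]{ADT}, and in \cite{GT2} it
enters as the vanishing of $\Sha^{2}(A)$. It contains the congruence
subgroup theorem of Serre \cite{Se1,Se2} and Milne \cite{Mi2}. The
proofs known to us depend on the finiteness of $H^{1}(G_{\ell},T)$,
where $G_{\ell}$ is the image of Galois acting on a Tate module $T$.
Serre \cite{Se2} obtains this by comparing the cohomology of the
$\ell$-adic Lie group $G_{\ell}$ with that of its Lie algebra and proving
a vanishing theorem for the latter. Over number fields one can instead
use the theorems of Bogomolov and Serre on homotheties, as in
\cite[\S3]{St}, but these fail over function fields \cite{Za}. It then
remains to treat the torsion classes and, in characteristic $p$, the
non-\'etale part of $A^{t}_{p^{n}}$. See Creutz \cite[\S3]{Cr}, where this
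route is followed in all characteristics and leads to a stronger
statement.

We do not study $H^{1}(G_{\ell},T)$. A locally trivial class gives a
cocycle with $c(g)\in(g-1)T$ for all $g$, so that $\ell^{n}$ divides
$c(g)$ when $g\equiv 1\pmod{\ell^{n}}$. The Cayley-Hamilton theorem,
applied to a Frobenius element, improves $\ell^{n}$ to $\ell^{2n}$ up to a
constant, and this forces $c$ to vanish (Lemma \ref{lem:cocycle}).
Torsion classes and the prime $\ell=p$ need no separate treatment.

The second assertion is proved in \cite{GT1} by computing the compactly
supported cohomology of abelian schemes, and in \cite[\S3]{GT2} from the
Poitou-Tate sequence for restricted products. It can also be obtained by
passing to the limit in \cite[(4.5.1)]{Ce2}. We deduce it from the duality
theorem for finite group schemes which underlies all three, by taking
one inverse limit of finite sets.

\section*{Acknowledgements}

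Several ideas below are borrowed. The use of Chebotarev's theorem to
pass from decomposition groups to cyclic subgroups comes from
\cite{Se1}, and the comparison of the eigenvalues of Frobenius on $T$ and
on $\End(T)$ comes from \cite{Se2}. For $\ell=p$, our module $T$ and our
choice of Frobenius element are essentially those of \cite[\S3.3]{Cr}.
The orthogonality argument in Proposition \ref{prop:middle} is the
classical one of Cassels and Tate; compare \cite[Lemma I.6.15]{ADT}. What
we have not found elsewhere is the proof of Lemma \ref{lem:cocycle} and
the resulting proof of Proposition \ref{prop:inj}.

\section{Settings and notations}

We write $K^{s}$ for a separable closure of $K$ and, if $K$ is a function
field, $p$ for its characteristic. For a non-archimedean prime $v$, the
elements of $K_{v}$ which are algebraic over $K$ form the henselization
$K_{v}^{h}$. This field is separable over $K$, and is $K$-isomorphic to
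the fixed field of any decomposition group at $v$ in $\Gal(K^{s}/K)$.

For an abelian group $M$, the kernel and cokernel of multiplication by
$m^{n}$ are $M_{m^{n}}$ and $M/m^{n}$. We put $M(m)=\bigcup_{n}M_{m^{n}}$
and $M^{\wedge}=\varprojlim_{n}M/m^{n}$. A star denotes the Pontryagin
dual. Cohomology is flat (fppf) cohomology, and $x_{v}$ is the
localization of a class $x$ at $v$. For archimedean $v$, we let
$H^{0}(K_{v},A^{t})$ be the group of connected components of
$A^{t}(K_{v})$. The identity component is divisible, so
$H^{0}(K_{v},A^{t})/m^{n}=A^{t}(K_{v})/m^{n}$ for every $v$. An abelian
variety $B$ over a field $F$ has Kummer sequences
\begin{equation}\label{eq:kummer}
0\to B(F)/m^{n}\xrightarrow{\ \delta\ }H^{1}(F,B_{m^{n}})
\xrightarrow{x\mapsto\bar{x}}H^{1}(F,B)_{m^{n}}\to 0.
\end{equation}

The letter $S$ denotes a finite set of primes containing the archimedean
primes, the primes of bad reduction of $A$, and at least one
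non-archimedean prime. Let $U$ be the spectrum of the ring of
$S$-integers, and let $\mathcal{A}$ and $\mathcal{A}^{t}$ be the abelian
schemes over $U$ extending $A$ and $A^{t}$. The Weil pairing makes the
finite flat group schemes $\mathcal{A}^{t}_{m^{n}}$ and
$\mathcal{A}_{m^{n}}$ Cartier dual to each other.

We use Chebotarev's density theorem, the reciprocity law
$\sum_{v}\inv_{v}=0$ on $\Br(K)$, and the following standard facts.

\smallskip\noindent
(A) \emph{Local duality} \cite[I.3.4--3.7 and III.7.8]{ADT}. Tate's
pairing $\langle\ ,\ \rangle_{v}$ identifies the compact group
$H^{0}(K_{v},A^{t})$ with the dual of the discrete group $H^{1}(K_{v},A)$.
With a suitable choice of sign,
$$
\langle a,\bar{x}\rangle_{v}=\inv_{v}(\delta a\cup x)\qquad
\text{for $a\in A^{t}(K_{v})$ and $x\in H^{1}(K_{v},A_{m^{n}})$.}
$$

\smallskip\noindent
(B) \emph{Duality for finite group schemes.} Let $N$ be a finite flat
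commutative group scheme over $U$ with Cartier dual $N^{D}$. A family
$(z_{v})\in\bigoplus_{v\in S}H^{1}(K_{v},N)$ comes from $H^{1}(U,N)$ if
$$
\sum_{v\in S}\inv_{v}(z_{v}\cup x_{v})=0\qquad
\text{for all $x\in H^{1}(U,N^{D})$.}
$$
See \cite[Theorem 5.1]{Ce1}.\footnote{This is the exact sequence
$H^{1}(U,N)\to\bigoplus_{v\in S}H^{1}(K_{v},N)\to H^{2}_{\rm c}(U,N)$,
read through the Artin-Mazur-Milne isomorphism
$H^{2}_{\rm c}(U,N)\simeq H^{1}(U,N^{D})^{*}$ of
\cite[III.3.2 and III.8.2]{ADT} and \cite[Theorem 1.1]{DH}. That
isomorphism is also the starting point of \cite{GT1}.}

\smallskip\noindent
(C) \emph{Lang's theorem} \cite{La}, with Hensel's lemma. An abelian scheme
over the ring of integers of $K_{v}$ has trivial $H^{1}$. Hence the map
$H^{1}(U,\mathcal{A}_{m^{n}})\to H^{1}(K_{v},A)$ is zero for $v\notin S$,
and likewise for $A^{t}$. Since every class in $H^{1}(K,A_{m^{n}})$
extends to some $U$, the last map of \eqref{eq:sha} does land in the
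direct sum.

\smallskip\noindent
(D) \emph{Finiteness of Selmer groups} \cite{Mi1},
\cite[Theorem 3.2]{Ce2}. Each group $\Sel(A^{t})_{m^{n}}$ is finite.

\smallskip\noindent
(E) \emph{Weil's theorem} \cite[\S\S19 and 21]{Mu}. The Frobenius
endomorphism of an abelian variety over $\mathbb{F}_{q}$ is annihilated by
a monic polynomial in $\Z[X]$ whose complex roots all have absolute value
$\sqrt{q}$.

\section{Proof of the Main Theorem}

We write an element of $\prod_{v}H^{0}(K_{v},A^{t})^{\wedge}$ as
$a=(a_{v,n})$, with $a_{v,n}\in A^{t}(K_{v})/m^{n}$. Let
$s=(s_{n})\in T_{m}\Sel(A^{t})$. By \eqref{eq:kummer} there are unique
$a_{v,n}$ with $(s_{n})_{v}=\delta a_{v,n}$, and we set $\alpha(s)=a$. The
source of $\alpha$ is profinite by (D), and $\alpha$ is continuous
because $a_{v,n}$ depends only on $s_{n}$.

By (A), the dual of $H^{1}(K_{v},A)_{m^{n}}$ is $A^{t}(K_{v})/m^{n}$, so the
dual of $H^{1}(K_{v},A)(m)$ is $H^{0}(K_{v},A^{t})^{\wedge}$. Dualizing
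\eqref{eq:sha} therefore gives exactness at $\Sha(A)(m)^{*}$ and at
$H^{1}(K,A)(m)^{*}$, the map $\beta$ being given by
\begin{equation}\label{eq:beta}
\beta(a)(\bar{x})=\sum_{\text{all $v$}}\langle a_{v,n},\bar{x}_{v}\rangle_{v}
=\sum_{\text{all $v$}}\inv_{v}(\delta a_{v,n}\cup x_{v})
\end{equation}
for $x\in H^{1}(K,A_{m^{n}})$.

The sequence for $m$ is the product of the sequences for the primes
dividing $m$. So from now on $m=\ell$ is a prime, which may equal $p$. We
begin with a lemma of linear algebra. By a cocycle we mean a map
satisfying $c(gh)=c(g)+g\,c(h)$.

\begin{lemma}\label{lem:cocycle}
Let a group $G$ act linearly on a free $\Z_{\ell}$-module $T$ of finite
rank. Suppose that $\phi\in G$ satisfies $P(\phi)=0$ on $T$, for a monic
$P\in\Z[X]$ whose complex roots all have the same absolute value
$\rho>1$. Let $c\colon G\to T$ be a cocycle such that $c(\phi)=0$ and
$c(g)\in(g-1)T$ for every $g\in G$. Then $c=0$.
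\end{lemma}

\begin{proof}
Let $Q\in\Z_{\ell}[X]$ be the characteristic polynomial of
$u\mapsto\phi u\phi^{-1}$ on $\End(T)$. Its roots are quotients of roots
of $P$. Since $\rho\neq 1$, a root of $P$ is neither such a quotient nor a
root of unity. Hence $Q(\phi)$ and the maps $\phi^{j}-1$, $j\geq 1$, are
injective on $T$.

Let $G_{n}$ be the kernel of the action of $G$ on $T/\ell^{n}$, a normal
subgroup of finite index. By hypothesis $c(G_{n})\subset\ell^{n}T$. For
$g,h\in G_{n}$ we therefore have
\begin{align*}
(gh-1)-(g-1)-(h-1)&=(g-1)(h-1)\in\ell^{2n}\End(T),\\
c(gh)-c(g)-c(h)&=(g-1)\,c(h)\in\ell^{2n}T.
\end{align*}
The first line shows that $g\mapsto g-1$ identifies $G_{n}/G_{2n}$ with
a subgroup of $\End(T)/\ell^{2n}$, stable under conjugation by $\phi$. The
second, together with $c(G_{2n})\subset\ell^{2n}T$, shows that $c$ induces
a homomorphism from this subgroup to $T/\ell^{2n}$. As $c(\phi)=0$, we
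have $c(\phi g\phi^{-1})=\phi\,c(g)$, so this homomorphism carries
conjugation by $\phi$ to the action of $\phi$. The Cayley-Hamilton theorem
now gives
\begin{equation}\label{eq:cong}
Q(\phi)\,c(g)\in\ell^{2n}T\qquad\text{for all $n\geq 1$ and $g\in G_{n}$.}
\end{equation}

Next let $g\in G_{2}$ and write $c(g)=(g-1)t$, so that
$c(g^{j})=(g^{j}-1)t$ for all $j\geq 1$. The matrix of $g$ is congruent to
$1$ modulo $\ell^{2}$, so it equals $\exp(L)$ for some
$L\in\ell^{2}\End(T)$. Then $g^{\ell^{n}}$ acts as $\exp(\ell^{n}L)$ and
lies in $G_{n}$. Applying \eqref{eq:cong} to it, we get
$$
Q(\phi)\,\frac{\exp(\ell^{n}L)-1}{\ell^{n}}\,t\in\ell^{n}T.
$$
Letting $n\to\infty$ gives $Q(\phi)Lt=0$. Thus $Lt=0$, so $gt=t$ and
$c(g)=0$.

Finally, choose $j\geq 1$ such that $h=\phi^{j}$ lies in $G_{2}$. For any
$g\in G$, the cocycle vanishes at $h$ and at $g^{-1}hg$, whence
$$
h\,c(g)=c(hg)=c(g\cdot g^{-1}hg)=c(g).
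$$
Since $h-1$ is injective on $T$, we conclude that $c(g)=0$.
\end{proof}

\begin{proposition}\label{prop:inj}
The map $\alpha$ is injective.
\end{proposition}

\begin{proof}
Let $G=\Gal(K^{s}/K)$ and $T=\varprojlim_{n}A^{t}(K^{s})_{\ell^{n}}$. This
$\Z_{\ell}$-module is free of finite rank, being a submodule of the Tate
module of $A^{t}$ over an algebraic closure of $K$.

We first choose $\phi$. A nonzero point of $A^{t}(K^{s})$ reduces to zero
above only finitely many primes of $K$. So there is a prime $w$ of
$K^{s}$, of good reduction, at which reduction is injective on the finite
group $A^{t}(K^{s})_{\ell}$. It is then injective on every
$A^{t}(K^{s})_{\ell^{n}}$, since a nonzero kernel would contain a point of
order $\ell$. Let $\phi\in G$ be a Frobenius element at $w$. Reduction
carries $\phi$ to the Frobenius endomorphism of the reduced variety, so
by (E) the element $\phi$ satisfies the hypothesis of Lemma
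\ref{lem:cocycle}.

Now let $s=(s_{n})\in\Ker\alpha$. Represent $s_{n}$ by a torsor $Y_{n}$
under $A^{t}_{\ell^{n}}$; it is a finite $K$-scheme. Since $s_{n+1}$ maps to
$s_{n}$, we can choose $K$-morphisms $Y_{n+1}\to Y_{n}$ which are
equivariant for $\ell\colon A^{t}_{\ell^{n+1}}\to A^{t}_{\ell^{n}}$. Put
$Y=\varprojlim_{n}Y_{n}(K^{s})$.

For each non-archimedean $v$, the torsor $Y_{n}$ has a point over $K_{v}$.
As $Y_{n}$ is finite over $K$, this point is defined over $K_{v}^{h}$. So
every decomposition group at $v$ fixes a point of the finite set
$Y_{n}(K^{s})$. By Chebotarev's theorem, each $g\in G$ acts on this set as
an element of some decomposition group does, and so has a fixed point in
it. An inverse limit of nonempty finite sets is nonempty. Hence
\emph{every $g\in G$ has a fixed point in $Y$.}

Let $y\in Y$ be fixed by $\phi$. The group $T$ acts simply transitively
on $Y$, compatibly with $G$, so the formula $gy=y+c(g)$ defines a cocycle
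$c\colon G\to T$ with $c(\phi)=0$. Each $g$ fixes some point $y-t$, which
means that $c(g)=(g-1)t$. By Lemma \ref{lem:cocycle}, $c=0$. Thus $G$
fixes $y$, every $Y_{n}$ has a $K$-point, and $s=0$.
\end{proof}

\begin{proposition}\label{prop:middle}
The image of $\alpha$ is the kernel of $\beta$.
\end{proposition}

\begin{proof}
If $a=\alpha(s)$, then \eqref{eq:beta} is the sum of the local invariants
of $s_{n}\cup x\in\Br(K)$, which is zero. So $\beta\alpha=0$.

Conversely, let $a\in\Ker\beta$. Choose sets
$S_{1}\subset S_{2}\subset\cdots$ as in Section 2 whose union is the set of
all primes, and put
$$
E_{n}=\{\,z\in\Sel(A^{t})_{\ell^{n}}\;:\;
z_{v}=\delta a_{v,n}\text{ for all }v\in S_{n}\,\}.
$$
These sets are finite by (D) and form an inverse system, and $\alpha$
sends any element of $\varprojlim_{n}E_{n}$ to $a$. It is therefore enough
to show that each $E_{n}$ is nonempty.

Take $S=S_{n}$ and let $x\in H^{1}(U,\mathcal{A}_{\ell^{n}})$, with image
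$\bar{x}$ in $H^{1}(K,A)$. By (C) we have $\bar{x}_{v}=0$ for $v\notin S$, so
\eqref{eq:beta} reads
$$
\sum_{v\in S}\inv_{v}(\delta a_{v,n}\cup x_{v})=\beta(a)(\bar{x})=0.
$$
By (B), there is a class $z\in H^{1}(U,\mathcal{A}^{t}_{\ell^{n}})$ with
$z_{v}=\delta a_{v,n}$ for all $v\in S$. Its image in $H^{1}(K_{v},A^{t})$
vanishes for $v\in S$ by \eqref{eq:kummer}, and for $v\notin S$ by (C).
Hence the restriction of $z$ to $K$ lies in $E_{n}$.
\end{proof}

This completes the proof of the Main Theorem.

\begin{remark}\label{rem:hens}
Replacing $K_{v}$ by $F=K_{v}^{h}$ at the non-archimedean primes, as in
\cite{GT1}, gives the same sequence. Indeed, an abelian variety $B$ over
$K$ satisfies $H^{1}(F,B)=H^{1}(K_{v},B)$, and $B(F)$ is dense in
$B(K_{v})$ \cite[Remark I.3.10]{ADT}. So the Selmer and Tate-Shafarevich
groups do not change, and it remains to consider the maps
$$
A^{t}(F)/m^{n}\to A^{t}(K_{v})/m^{n}.
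$$
They are injective because $F$ is algebraically closed in $K_{v}$. If $m$
is invertible in $K$, they are bijective, because $m^{n}A^{t}(K_{v})$ is
open. For any $m$, the group $A^{t}(F)$ maps onto $A^{t}(K_{v})/W$ for every
open subgroup $W$, so the target is the completion of the source for the
$v$-adic topology.

When $p\mid m$ and $A\neq 0$, this completion has to be understood in the
symbol $H^{0}(F,A^{t})^{\wedge}$ if the group is to be compact, as the
theorem asserts. For multiplication by $p$ has zero differential, so the
closed subgroup $pA^{t}(K_{v})$ has Haar measure zero and infinite index.
The purely algebraic limit $M=\varprojlim_{n}A^{t}(F)/m^{n}$ then has
$M/p=A^{t}(F)/p$ countably infinite, which is impossible for a compact
group $M$.
\end{remark}

\end{document}
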